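\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Wh}{\mathcal{W}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\varpi}
\renewcommand{\subset}{\subseteq}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\subjclass{11F70 (primary); 22E50 (secondary)}
\keywords{Whittaker model, Kirillov model, families, cocompact lattice}
\title{Kirillov models in families without functional equations}
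\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an admissible representation of $\GL_n(F)$, for $F$ a nonarchimedean local field, with coefficients in a Noetherian $W(k)$-algebra. Here $k$ is algebraically closed of characteristic $\ell$, a prime other than the residue characteristic of $F$. We show that a mirabolic submodule of $V$ with no Whittaker coinvariants generates a $\GL_n(F)$-submodule with the same property. This yields a short proof of the theorem of Matringe and Moss on the existence of Kirillov models in families, with weaker hypotheses. The argument needs neither Rankin--Selberg theory nor the Bernstein center. It is elementary, apart from the classical existence of cocompact arithmetic subgroups of $\SL_{n-1}(F)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_n=\GL_n(F)$, where $F$ is a nonarchimedean local field whose residue field has characteristic $p$. Write $N_n$ for the upper unitriangular subgroup, $\psi$ for a nondegenerate character of $N_n$, and $P_n$ for the mirabolic subgroup, formed by the matrices with last row $(0,\dots,0,1)$. A space of Whittaker functions has a \emph{Kirillov model} if its elements are determined by their restrictions to $P_n$. For irreducible generic complex representations this property goes back to Kirillov and to Jacquet--Langlands \cite{JL} when $n=2$. For general $n$ it is due to Gelfand--Kazhdan \cite{GK} in the cuspidal case and to Bernstein--Zelevinsky \cite{BZ77} in all cases, with a second proof by Bernstein \cite{Ber}. It was extended to standard modules in \cite{JS}, and then to all complex representations of Whittaker type in \cite[4.3]{EH} (see also \cite{KM}).

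The study of congruences calls for more general coefficients. Fix a prime $\ell\neq p$ and an algebraically closed field $k$ of characteristic $\ell$, and take $\psi$ with values in the units of the Witt ring $W(k)$. For a commutative $W(k)$-algebra $A$, let $\psi_A$ be the resulting $A^\times$-valued character. Matringe and Moss proved the following result, and used it to settle a question of Vign\'eras on integral structures.

\begin{thm}[{\cite[Theorem 1.1]{MM}}]\label{main}
Suppose that $A$ is Noetherian. Let $\Wh\subset \Ind_{N_n}^{G_n}\psi_A$ be an admissible, finitely generated $A[G_n]$-submodule whose module of coinvariants $\Wh_{N_n,\psi}$ is free of rank one. Then restriction to $P_n$ is injective on $\Wh$.
\end{thm}

Their proof develops an idea of \cite{JPS} and has two ingredients. One is the Rankin--Selberg functional equation for families of Whittaker type, which takes up most of \cite{MM} and depends on the rationality of zeta integrals and the admissibility of derivatives over $A$. The other is the completeness of Whittaker models in families \cite{HM}, which depends on Helm's theory of the integral Bernstein center \cite{Helm}.

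Our purpose is to prove Theorem \ref{main} without any of these results. We do not reprove the functional equation, which is of independent interest. Finite generation over $A[G_n]$ turns out to be unnecessary, and it is enough for $\Wh_{N_n,\psi}$ to be cyclic (Corollary \ref{cyclic}). In fact the underlying statement, Theorem \ref{general}, holds for every admissible module.

Here is the method. Following \cite{BZ77}, we consider a $P_n$-submodule $E$ with $E_{N_n,\psi}=0$. We show that each vector of a given level in $E$ is a sum of translates of vectors of the \emph{same} level in $E$, by elements $h\in G_{n-1}$ with $|\det h|>1$. We then attach to these vectors certain matrix coefficients on $G_{n-1}$, which control the Whittaker function on the open Bruhat cell. Summing the coefficients over a discrete cocompact subgroup produces a finitely generated module of Laurent series, and the relation above forces this module to vanish by the Cayley--Hamilton theorem.

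Several of the tools are old. The characters of congruence subgroups in \S\ref{howe} are of the kind used by Howe and Rodier to approximate $\psi$ (see \cite{Rod}). The manipulations of such characters in Lemmas \ref{recurrence} and \ref{support} are modelled on the theory of $K$-types \cite{Howe,MP}. Discrete cocompact subgroups were used in modular representation theory by Dat \cite{Dat}, in his work on generic irreducibility. Our Laurent series replace the $(n,n-1)$ zeta integrals of \cite{MM}, where the Cayley--Hamilton theorem also plays a part, and residual finiteness replaces the completeness of Whittaker models.

\section{Setting}

From now on $A$ is a commutative Noetherian $W(k)$-algebra and all representations are smooth. A representation is \emph{admissible} if its invariants under every compact open subgroup are finitely generated over $A$. We take $n\geq 2$, the case $n=1$ being immediate, and abbreviate $G_n,P_n,N_n$ to $G,P,N$. We regard $G_{n-1}$ as a subgroup of $P$ through $g\mapsto\diag(g,1)$. Let $B$ be the upper triangular Borel subgroup of $G$, let $\overline N$ be the transpose of $N$, and let $w$ be the antidiagonal permutation matrix. For $1\leq j\leq n-1$ put
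\[U_j=\left\{\begin{pmatrix} I_j & *\\ 0& I_{n-j}\end{pmatrix}\right\}\subset N.\]
Let $\OO$ be the ring of integers of $F$, let $\w$ be a uniformizer, and put $q=|\OO/\w\OO|$. We set $\M=\mathrm{M}_n(\OO)$ and $K_r=1+\w^r\M$ for $r\geq1$. For an invertible matrix $g$, the integer $d(g)$ is defined by $|\det g|=q^{d(g)}$.

By a \emph{character} we mean a smooth homomorphism to the group of $p$-power roots of unity of $W(k)$, and we drop the subscript from $\psi_A$. Left translation by a diagonal element of $P$ does not affect the vanishing of a function on $P$. We may therefore assume that $\psi(u)=\psi(\sum_i u_{i,i+1})$, where $\psi$ also denotes a character of $F$ that is trivial on $\w\OO$ but not on $\OO$.

For a character $\theta$ of a compact pro-$p$ group $C$, let
\[e_{C,\theta}=\int_C\theta(c)^{-1}c\,dc\qquad(\operatorname{vol}(C)=1)\]
be the projector onto the $\theta$-eigenspace. If $C$ is abelian, every $A[C]$-module is the direct sum of these eigenspaces. We shall use two further elementary facts.
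\begin{enumerate}
\item[(F1)] The difference of two distinct $p$-power roots of unity is a unit of $W(k)$. Thus two such roots that act in the same way on a nonzero vector are equal.
\item[(F2)] Let $\theta$ be a character of a closed subgroup $U\subset N$, and let $E$ be an $A[U]$-module. A vector $v$ has zero image in $E_{U,\theta}=E/\langle uv'-\theta(u)v'\rangle$ if and only if $e_{C,\theta}v=0$ for all large enough compact open subgroups $C\subset U$. In particular $E'_{U,\theta}\to E_{U,\theta}$ is injective for every submodule $E'\subset E$.
\end{enumerate}
For (F2), note that $v-e_{C,\theta}v$ always has zero image, and that $e_{C,\theta}$ kills $uv'-\theta(u)v'$ as soon as $u\in C$.

The only substantial result that we quote is the following classical one.

\begin{thm}[see \cite{BH}]\label{lattice}
For every $s\geq1$, the group $\SL_s(F)$ has a discrete cocompact subgroup whose subgroups of finite index have trivial intersection.
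\end{thm}

We recall the construction, which is available in every characteristic. Write $F=L_u$ for a place $u$ of a global field $L$, chosen totally real if $F$ has characteristic zero. In characteristic $p$, let $\mathbf H$ be the norm one group of a central division algebra of degree $s$ over $L$ that is split at $u$. In characteristic zero, let $\mathbf H$ be the special unitary group of $\sum_{i=1}^s x_i\bar x_i$, relative to a totally imaginary quadratic extension of $L$ in which $u$ splits. Then $\mathbf H(L_u)\simeq\SL_s(F)$, and $\mathbf H$ is compact at all archimedean places. Since $\mathbf H$ is anisotropic, $\mathbf H(L)$ is discrete and cocompact in the adelic group. Hence, for each compact open subgroup $C$ of the adelic points away from $u$, the group $\mathbf H(L)\cap C$ is discrete and cocompact in $\SL_s(F)$. Shrinking $C$ gives subgroups of finite index with trivial intersection.

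\section{Degenerate mirabolic submodules}

In this section $V$ is an $A[G]$-module and $\lambda:V\to V_{N,\psi}$ is the quotient map. We call an $A[P]$-module $E$ \emph{degenerate} if $E_{N,\psi}=0$. By (F2), submodules of degenerate modules are degenerate.

\subsection{A recurrence at fixed level}

The first lemma is a standard piece of the theory of \cite{GK,BZ77}. We include its proof.

\begin{lemma}\label{jacquet}
If $E$ is a nonzero degenerate $A[P_n]$-module, then $E_{U_j}\neq0$ for some $1\leq j\leq n-1$.
\end{lemma}

\begin{proof}
We use induction on $n$, starting from $n=1$, where no such module exists. Write $U=U_{n-1}\simeq F^{n-1}$ as an increasing union of compact open subgroups $C_i$, and take $0\neq v\in E$. Decomposing into eigenspaces, we can choose characters $\theta_i$ of $C_i$, each extending the previous one, with $e_{C_i,\theta_i}v\neq0$. They define a character $\theta$ of $U$, and $E_{U,\theta}\neq0$ by (F2). If $\theta$ is trivial we are done.

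Otherwise $\theta$ is conjugate to $\psi|_U$ under $G_{n-1}$, so $E_{U,\psi}$ is a nonzero degenerate $A[P_{n-1}]$-module. By induction, its coinvariants under $U_j\cap P_{n-1}$ are nonzero for some $j\leq n-2$. These coinvariants are a quotient of $E_{U_j}$, because $U_j=(U_j\cap P_{n-1})(U_j\cap U)$ and $\psi$ is trivial on $U_j\cap U$.
\end{proof}

\begin{lemma}\label{recurrence}
Let $E\subset V$ be a degenerate $A[P]$-submodule, let $r\geq2$, and put $E_r=E\cap V^{K_r}$. Then
\[E_r\subset\sum_{h\in G_{n-1},\ d(h)>0}hE_r.\]
\end{lemma}

\begin{proof}
The group $C=K_{r-1}\cap P$ acts on $E_r$ through a finite abelian $p$-group, so it is enough to treat a nonzero $C$-eigenvector $v\in E_r$. Let $E'$ be the $A[P]$-module that it generates. By Lemma \ref{jacquet}, some $P$-translate of $v$ has nonzero image in some $E'_{U_j}$. As $P=(B\cap P)\GL_{n-1}(\OO)$ and $B$ normalizes $U_j$, we can take this translate to be $\kappa v$ with $\kappa\in\GL_{n-1}(\OO)$.

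The element $\kappa$ normalizes $C$ and $K_r$, so $\kappa v$ is again a $C$-eigenvector in $E_r$. Applying (F1) to its image in $E'_{U_j}$, we see that $\kappa v$ is fixed by $K_{r-1}\cap U_j$. Now $t=\diag(\w I_j,I_{n-j})$ belongs to $G_{n-1}$ and satisfies
\[t^{-1}K_rt\subset K_r\,(K_{r-1}\cap U_j).\]
Hence $t\kappa v\in E_r$. Thus $v\in hE_r$ for $h=(t\kappa)^{-1}$, and $d(h)=j>0$.
\end{proof}

\subsection{Howe projectors}\label{howe}

Let $x_1,\dots,x_n$ be the standard basis of column vectors. Let $J\in\M$ be the nilpotent matrix with $Jx_1=0$ and $Jx_{i+1}=x_i$. For $m\geq1$ we define a character of $K_m/K_{m+1}$ by
\[\chi_m(1+\w^mT)=\psi(\tr JT)=\psi\Big(\sum_iT_{i+1,i}\Big),\qquad T\in\M,\]
and we put $e_m=e_{K_m,\chi_m}$. These projectors detect the value of a Whittaker function at $w$.

\begin{lemma}\label{opencell}
Let $v\in V^{K_m}$ and $a=\diag(\w^{m(n-1)},\dots,\w^m,1)\in G_{n-1}$. Then
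\[\lambda(wv)=\lambda(wa\,e_ma^{-1}v).\]
\end{lemma}

\begin{proof}
Write $\kappa\in K_m$ as $\bar ub$, with $\bar u\in K_m\cap\overline N$ and $b\in K_m\cap B$. Conjugation by $a$ multiplies the $(i,j)$ entry of a matrix by $\w^{m(j-i)}$. So $aba^{-1}$ lies in $K_m$ and fixes $v$, while $wa\bar ua^{-1}w^{-1}$ is an element of $N$ on which $\psi$ takes the value $\chi_m(\bar u)=\chi_m(\kappa)$. Therefore $\lambda(wa\kappa a^{-1}v)=\chi_m(\kappa)\lambda(wv)$. Multiply by $\chi_m(\kappa)^{-1}$ and average over $K_m$.
\end{proof}

The next lemma rests on the fact that $G_{n-1}$ fixes $x_n$, which is a cyclic vector for $J$.

\begin{lemma}\label{support}
Let $v\in V^{K_r}$ and $g\in G_{n-1}$. If $e_mgv\neq0$, then $g^{-1}\in\w^{-nr}\M$.
\end{lemma}

\begin{proof}
For $\kappa\in K_m\cap gK_rg^{-1}$ we have $e_mgv=e_m\kappa gv=\chi_m(\kappa)e_mgv$, so $\chi_m(\kappa)=1$ by (F1). In other words, $J$ annihilates the lattice $\M\cap\w^{r-m}g\M g^{-1}$ under the pairing $(Y,T)\mapsto\psi(\tr YT)$. The annihilator of $\M$ is $\w\M$, and the annihilator of an intersection of two lattices is the sum of their annihilators. Hence
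\[J\in\w\M+\w^{1+m-r}g\M g^{-1}.\]
In particular there exists $Y\in J+\w\M$ with $g^{-1}Yg\in\w^{-r}\M$. Reduction modulo $\w$ shows that the vectors $Y^ix_n$, for $0\leq i<n$, form a basis of $\OO^n$. Since $g$ fixes $x_n$, we have
\[g^{-1}Y^ix_n=(g^{-1}Yg)^ix_n\in\w^{-ir}\OO^n,\]
and the lemma follows.
\end{proof}

\subsection{A vanishing criterion}

We write $\rho$ for right translation of functions.

\begin{prop}\label{vanishing}
Let $s\geq1$, let $K\subset G_s$ be a compact open subgroup, and let $M$ be a finitely generated $A$-module. Let $\FF$ be a finitely generated $A$-module of right $K$-invariant functions $G_s\to M$. Assume that:
\begin{enumerate}
\item[(a)] for all $f\in\FF$ and $c\in\Z$, the set $\{g: f(g)\neq0,\ d(g)\leq c\}$ is relatively compact in $G_s$;
\item[(b)] $\FF\subset\sum_{h\in G_s,\ d(h)>0}\rho(h)\FF$.
\end{enumerate}
Then $\FF=0$.
\end{prop}

\begin{proof}
Let $\Lambda$ be any discrete cocompact subgroup of $\SL_s(F)$. Then $\Gamma=\w^{\Z}\Lambda$ is discrete and cocompact in $G_s$. For $f\in\FF$ and $g\in G_s$, condition (a) allows us to form the Laurent series
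\[Z(f,g)=\sum_{\gamma\in\Gamma}f(\gamma g)X^{d(\gamma g)}\in M(\!(X)\!).\]
It is $A$-linear in $f$, and it depends only on the class of $g$ in the finite set $\Gamma\backslash G_s/K$. So these series span a finitely generated $A[X^{-1}]$-submodule $\mathcal Z$ of $M(\!(X)\!)$. By (b) we can write $f=\sum_i\rho(h_i)f_i$ with $f_i\in\FF$ and $d(h_i)>0$, and then
\[Z(f,g)=\sum_iX^{-d(h_i)}Z(f_i,gh_i).\]
Thus $\mathcal Z=X^{-1}\mathcal Z$. By the Cayley--Hamilton theorem, $\mathcal Z$ is killed by some $Q\in1+X^{-1}A[X^{-1}]$.

On the other hand, multiplication by $Q$ is injective on $M(\!(X)\!)$. Indeed, since $A$ is Noetherian, $M$ has a finite filtration with quotients $A/\mathfrak p$ for prime ideals $\mathfrak p$, and $Q$ is nonzero in each of the domains $(A/\mathfrak p)(\!(X)\!)$. Hence $\mathcal Z=0$. Taking the coefficient of $X^{d(g)}$ in $Z(f,g)$ gives
\begin{equation}\label{sum}
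\sum_{\gamma\in\Lambda}f(\gamma g)=0.
\end{equation}

Now fix $f$ and $g$, and take $\Lambda$ as in Theorem \ref{lattice}. Only finitely many $\gamma\in\Lambda\setminus\{1\}$ satisfy $f(\gamma g)\neq0$, so some subgroup of finite index contains none of them. That subgroup is still discrete and cocompact, and for it (\ref{sum}) reads $f(g)=0$.
\end{proof}

\section{Kirillov models}

We first treat Whittaker functions with values in the full module of coinvariants, for which no multiplicity one hypothesis is needed.

\begin{thm}\label{general}
Let $V$ be an admissible $A[G]$-module and let $\lambda:V\to V_{N,\psi}$ be the quotient map. If $v\in V$ and the function $g\mapsto\lambda(gv)$ vanishes on $P$, then it vanishes on $G$.
\end{thm}

\begin{proof}
The vectors satisfying the hypothesis form an $A[P]$-submodule $E$, which is degenerate by (F2). It is stable under the center of $G$, and hence under $B$.

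Fix $m\geq1$ and $r\geq2$. For $v\in E$ consider the function
\[f_v:G_{n-1}\to V^{K_{m+1}},\qquad f_v(g)=e_mgv.\]
We apply Proposition \ref{vanishing} to $\FF=\{f_v: v\in E_r\}$, with $K=K_r\cap G_{n-1}$ and $M=V^{K_{m+1}}$. Both $\FF$ and $M$ are finitely generated, because $V$ is admissible and $A$ is Noetherian. Condition (a) follows from Lemma \ref{support}: on the set in question, $g^{-1}$ has bounded entries and $|\det g^{-1}|\geq q^{-c}$. Condition (b) follows from Lemma \ref{recurrence}, as $f_{hv}=\rho(h)f_v$. So $\FF=0$. Evaluating at the identity and letting $r$ vary, we obtain $e_mE=0$ for every $m\geq1$.

Since $E$ is stable under $G_{n-1}$, Lemma \ref{opencell} now gives $\lambda(wE)=0$. For $v\in E$, $u\in N$ and $b\in B$ we deduce that
\[\lambda(uwbv)=\psi(u)\lambda(wbv)=0.\]
The function $g\mapsto\lambda(gv)$ is locally constant and $NwB$ is dense in $G$, so this function is zero.
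\end{proof}

If $V$ is of Whittaker type, so that $V_{N,\psi}\simeq A$, the functions $g\mapsto\lambda(gv)$ make up the Whittaker space of $V$, and Theorem \ref{general} is \cite[Theorem 4.2]{MM}. The following consequence contains Theorem \ref{main}.

\begin{corollary}\label{cyclic}
Let $\Wh\subset\Ind_N^G\psi_A$ be an admissible $A[G]$-submodule such that $\Wh_{N,\psi}$ is a cyclic $A$-module. Then $W\mapsto W|_P$ is injective on $\Wh$.
\end{corollary}

\begin{proof}
Evaluation at the identity induces a linear form $\phi:\Wh_{N,\psi}\to A$, and
\[W(g)=\phi(\lambda(\rho(g)W))\qquad(W\in\Wh,\ g\in G).\]
Let $\omega$ generate $\Wh_{N,\psi}$. If $\alpha\in A$ and $\phi(\alpha\omega)=0$, then $\alpha\phi=0$. The formula above gives $\alpha\Wh=0$, and so $\alpha\omega=0$. Thus $\phi$ is injective.

Consequently, if $W$ vanishes on $P$, then so does $g\mapsto\lambda(\rho(g)W)$. By Theorem \ref{general} the latter function vanishes on $G$, and therefore $W=0$.
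\end{proof}

\end{document}
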